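# The log-Lipschitz threshold for $E^s\oplus E^u$ in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leguil, Xu and Zhang proved that if $E^s\oplus E^u$ is Lipschitz for a smooth volume-preserving partially hyperbolic diffeomorphism of a closed 3-manifold, then it is smooth. We show that a modulus of continuity $o(t\log(1/t))$ suffices, and that this is sharp. We also classify the non-integrable systems with modulus $O(t\log(1/t))$, and prove regularity theorems that need no invariant volume.

## 1. Introduction

Let $f$ be a $C^\infty$ partially hyperbolic diffeomorphism of a closed connected 3-manifold $M$. Thus $TM=E^s\oplus E^c\oplus E^u$ is a continuous invariant splitting into lines, and the functions $\lambda^*_n(x)=\|Df^n|E^*_x\|$ satisfy
$$\lambda^s_k<\min(1,\lambda^c_k),\qquad \max(1,\lambda^c_k)<\lambda^u_k$$
for some $k\ge1$.

Put $E=E^s\oplus E^u$ and let $\omega$ be its modulus of continuity. We call $E$ *log-Lipschitz* if $\omega(t)=O(t\log(1/t))$, and *integrable* if it is tangent to a foliation. A strong foliation, $W^s$ or $W^u$, is *$f$-minimal* if $M$ is the only nonempty compact invariant union of its leaves.

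### Previous results

The best general result I know is the following.

**Theorem** (Leguil–Xu–Zhang [LXZ, Theorem A]). *Suppose $f$ preserves a smooth volume and $E$ is Lipschitz. Then $E$ is $C^\infty$, $E^s$ and $E^u$ are $C^{1+\alpha}$, $f$ is dynamically coherent, and the center derivative is cohomologous to a constant. If $E$ is not integrable, then $f$ is accessible. In that case, up to a finite cover and an iterate, $f$ preserves a smooth contact form and is smoothly conjugate to an isometric extension on a Heisenberg nilmanifold or to the time-one map of a contact Anosov flow.*

Below Lipschitz regularity, results were known for special classes. For volume-preserving Anosov flows in dimension three, Foulon and Hasselblatt [FH], following Hurder and Katok [HK], showed that $E$ is Zygmund, and is smooth if it is little Zygmund. Xu and Zhang [XZ] obtained Hölder thresholds for certain systems with uniformly hyperbolic center. Without an invariant volume, Mion-Mouton [MM] classified the non-wandering systems for which $E$ is contact and all three bundles are already smooth.

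### New results

**Theorem A.** *Suppose $f$ preserves a smooth volume and $\omega(t)=o(t\log(1/t))$. Then $E$ is $C^\infty$ and is either integrable or contact. Hence all conclusions of the theorem above hold. The statement is false with $O$ in place of $o$.*

At the threshold itself $E$ need not be smooth, but the dynamics is still rigid.

**Theorem B.** *Suppose $f$ preserves a smooth volume and $E$ is not integrable. The following are equivalent.*

1. *$E$ is log-Lipschitz.*
2. *$\sup_{x\in M,\,n\in\mathbb Z}\lambda^c_n(x)<\infty$.*
3. *Up to a finite cover and an iterate, $f$ commutes with a nonsingular volume-preserving $C^\infty$ flow tangent to $E^c$.*

*If they hold, then $f$ is accessible and both strong foliations are $f$-minimal.*

Transitive volume-preserving center isometries with absolutely continuous center foliation are classified in [BZ, AVW]; see [LXZ, Proposition 6.1]. Up to a finite cover and an iterate, they are $C^\infty$-conjugate to an isometric circle extension of an Anosov map of $\mathbb T^2$, or to the time-one map of a smooth Anosov flow. By Theorem B, **these two families account exactly for the non-integrable volume-preserving systems with log-Lipschitz $E$.**

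**Theorem C.** *No invariant volume is assumed. In each of the following cases, $E$ is a $C^\infty$ contact structure.*

*(a) $E$ is not integrable, $\omega(t)=o(t\log(1/t))$, and both strong foliations are $f$-minimal.*

*(b) $E$ is $C^1$, $f$ is accessible, and every point is non-wandering.*

*(c) $E$ is a $C^1$ contact structure.*

Theorem C needs no bunching or dynamical coherence. Theorem B does not extend to this setting: the partially hyperbolic contactomorphisms of Chaidez [Ch] have hyperbolic periodic points.

**Credits.** The only conclusions taken from the theorem of [LXZ] are smoothness in the integrable case and the listed consequences of $E$ being Lipschitz. The templates of §3 come from [TZ, EPZ], and their relation to the Foulon–Hasselblatt cocycle from [GLR, LXZ]. Treating slopes as martingales is classical for Zygmund functions [Ma]. Section 5 uses Simon's scaling method [Sn]. Section 6 draws on neutral centers [BZ], periodic cycle functionals [KK], matching of temporal distance functions [GR], and the smoothing of center flows in [AVW].

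## 2. Preliminaries

After passing to a connected finite regular cover and an iterate, we assume that $k=1$ and that $Df$ preserves orientations of the three line bundles. Our hypotheses lift:

- The translates of a minimal invariant saturated set form a finite closed partition, so there is only one.
- Under accessibility, the finitely many lifted accessibility classes are open, so there is only one.
- Lifts of recurrent points are recurrent.

Let $X^*$ be the positive unit vector fields, and let $\phi^s,\phi^u$ be the flows of $X^s,X^u$. A *center arc* is a $C^1$ arc tangent to $E^c$. For a positive function $a$, write $a_n$ for its multiplicative cocycle over $f$. The symbol $\asymp$ means equality up to bounded factors.

An object is *$u$-smooth* if all its derivatives along $W^u$ exist and depend continuously on the point. The terms *$s$-smooth* and *$C^1$ along $W^u$* are understood in the same way.

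We use bounded distortion for Hölder cocycles, and the following standard facts.

**(S1)** The invariant bundles are Hölder. The strong foliations have uniformly $C^\infty$ leaves and are absolutely continuous with locally bounded Jacobians. In particular, $\phi^s_t$ and $\phi^u_t$ preserve null sets [HPS, BDV].

**(S2)** For a short center arc $J$, the set $W^s_{\rm loc}(J)$ is a $C^1$ surface tangent to $E^s\oplus E^c$ [BBI, Proposition 3.4]. Stable holonomy between center arcs in this surface is $C^1$, with derivative $\lim_{n\to\infty}\lambda^c_n(x)/\lambda^c_n(y)$ from $x$ to $y$ [PSW; RRU, Appendix B]. The same holds for $W^u$ with time reversed.

**(S3)** The non-open accessibility classes form a compact lamination $\Gamma$ tangent to $E$. Thus $E$ is integrable exactly when no class is open. A volume-preserving $f$ is ergodic on each invariant open class [RRU, BW].

**Lemma 1.** *(a) $E$ is uniformly Lipschitz along center arcs.*

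*(b) A continuous map that is locally uniformly Lipschitz along stable, unstable and center arcs is locally Lipschitz. The same holds for log-Lipschitz.*

*Proof.* (a) Near $E^s_{f^nx}$, the action of $Df^{-n}$ on lines has Lipschitz constant at most $C\lambda^s_n(x)/\lambda^c_n(x)$. The map $f^n$ stretches center arcs at $x$ by $\lambda^c_n(x)$. So for a fixed large $n$, the pullback of a line field close to $E^s$ and $L$-Lipschitz along center arcs is $(L/2+C')$-Lipschitz along center arcs. Iterating from a smooth line field proves the claim for $E^s$. The case of $E^u$ is symmetric.

(b) For nearby $x,y$, three arcs of total length $O(d(x,y))$ lead from $x$ to a point within $d(x,y)/2$ of $y$. Repeat and sum. ∎

Let $\alpha$ be a unit form defining $E$. Where $E$ is differentiable along both strong foliations, put
$$h=(\nabla_{X^s}\alpha)(X^u)-(\nabla_{X^u}\alpha)(X^s),$$
where $\nabla$ is the Levi-Civita connection. This is the Frobenius obstruction $d\alpha(X^s,X^u)$. Its naturality gives
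$$|h\circ f^n|\asymp |h|\,\frac{\lambda^c_n}{\lambda^s_n\lambda^u_n}.\tag{1}$$

Lemma 1 and the Frobenius theorem for Lipschitz distributions [Si] give the following.

**(F)** If, on an open set, $E$ is $C^1$ along both strong foliations and $h\equiv0$, then $E$ is integrable there.

## 3. Templates

By the $C^r$ section theorem applied along unstable leaves, $E^c\oplus E^u$ is $u$-smooth [HPS]. Choose independent $u$-smooth 1-forms $\beta,\gamma$ vanishing on $E^u$, with $\ker\gamma=E^c\oplus E^u$. Then $E=\ker(\beta-T\gamma)$ for a continuous function $T$.

The action of $f^*$ in the frame $(\beta,\gamma)$ is triangular. Hence $f$ sends any plane field $\ker(\beta-F\gamma)$ to $\ker(\beta-(\mathcal LF+b)\gamma)$, where
$$\mathcal LF=(aF)\circ f^{-1}.$$
Here $a>0$ and $b$ are $u$-smooth, and $a_n\asymp\lambda^c_n/\lambda^s_n$. In particular, $T=\mathcal LT+b$.

Put $\sigma=\lambda^u_1/a$. Then
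$$\sigma_n\asymp\lambda^s_n\lambda^u_n/\lambda^c_n,\qquad\text{and}\qquad \sigma_n\asymp(\lambda^c_n)^{-2}\ \text{ if $f$ preserves volume.}\tag{2}$$

Let $\Phi_x:\mathbb R\to W^u(x)$ be the nonstationary linearization [KL]. It satisfies $\Phi_x(0)=x$, $\Phi_x'(0)=X^u(x)$ and $f\Phi_x(t)=\Phi_{fx}(\lambda^u_1(x)t)$. It depends continuously on $x$ in $C^\infty_{\rm loc}$, and the changes of parameter on a leaf are affine. For a function $F$, define
$$F_x(t)=F(\Phi_x(t))\prod_{j\ge1}\frac{a(f^{-j}x)}{a(f^{-j}\Phi_x(t))}.$$
The product converges in $C^\infty_{\rm loc}$, uniformly in $x$.

Moving $x$ along its leaf changes $F_x$ only by an increasing affine reparametrization and a positive constant factor. These changes are bounded for bounded moves. Also,
$$(\mathcal LF)_{fx}(\lambda^u_1(x)t)=a(x)F_x(t).$$
Consequently
$$T_x(t)=\frac{T_{f^nx}(\lambda^u_n(x)t)}{a_n(x)}-\sum_{i=1}^n\frac{b_{f^ix}(\lambda^u_i(x)t)}{a_i(x)}.\tag{3}$$

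Fix $d\ge2$ with $a<(\lambda^u_1)^d$, and let $\mathcal P$ be the space of polynomials of degree less than $d$. Subtract from each term of $\sum_{j\ge0}(\mathcal L^jb)_x$ its Taylor polynomial of degree $d-1$ at $0$. The resulting series converges in $C^\infty_{\rm loc}$, uniformly in $x$, to a function $Q_x(t)=O(|t|^d)$.

Put $R_x=T_x-Q_x$. Modulo $\mathcal P$, this obeys the same change-of-base-point rule as $T_x$, and
$$R_{fx}(\lambda^u_1(x)t)\equiv a(x)R_x(t)\pmod{\mathcal P}.\tag{4}$$
Therefore
$$P^u=\{x:R_x\in\mathcal P\}$$
is compact, invariant and $u$-saturated, and $E$ is $u$-smooth on $P^u$. Define $P^s$ in the same way using $f^{-1}$.

**Lemma 2.** *(a) Let $E$ be log-Lipschitz. Every point outside $P^u$ has a neighborhood on which $\sigma_{-n}\ge c/n$ for all $n\ge1$. Every point outside $P^s$ has one on which $\sigma_n\ge c/n$.*

*(b) If $\sigma_n\asymp1$ and $E$ is $C^1$ along both strong foliations, then $P^u=P^s=M$.*

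*Proof.* Let $N(x)$ be the uniform distance from $R_x$ to $\mathcal P$ on $[-1,1]$. This is continuous. By (4), $x\in P^u$ exactly when $N(f^{-j}x)=0$ for all $j\ge0$. With $y=f^{-n}x$ and $r=1/\lambda^u_n(y)$, equation (4) also gives
$$N(x)=\sigma_{-n}(x)\,r^{-1}\operatorname{dist}_{[-r,r]}(R_y,\mathcal P).$$

In (a), the distance on the right is $O(nr)$. This proves the bound near points where $N>0$, hence near their iterates. In (b), the distance is $o(r)$, so $N\equiv0$. The statements for $P^s$ are symmetric. ∎

The *slope* of a function over an interval is its difference quotient between the endpoints.

**Lemma 3.** *If $\omega(t)=o(t\log(1/t))$, then $P^u\cup P^s\ne\emptyset$.*

*Proof.* Suppose both sets are empty. Lemma 2 and compactness give
$$c/n\le\sigma_n\le Cn\qquad(n\ge1).\tag{5}$$
Let $n(x,r)$ be the first $n$ with $\lambda^u_n(x)r\ge1$, and put $\sigma(x,r)=\sigma_{n(x,r)}(x)$. This quantity changes by a bounded factor if $r$ does, or if $x$ moves by $O(r)$ along its unstable leaf.

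By compactness there is $L$ with $\inf_x\operatorname{dist}_{[-L,L]}(R_x,\mathcal P)>0$. Using (4), (5) and $Q_x(t)=O(t^2)$, we get, for all small $r$,
$$\operatorname{dist}_{[-r,r]}(T_x,\text{affine functions})\ge c\,r\,\sigma(x,r).\tag{6}$$

Apply (6) to the middle third of a short unstable interval $I$, with $x$ its midpoint. At some point of that third, $T_x$ differs from its chord over $I$ by at least $c|I|\sigma(x,|I|)$. Cut $I$ there. On one of the two pieces, the slope exceeds the slope over $I$ by at least $c\sigma(x,|I|)$.

Repeating gives nested intervals $I_j$, with successive length ratios in $[1/3,2/3]$. Now let $x$ be their common point and use the chart $\Phi_x$. Let $m_j$ be the slope of $T_x$ over $I_j$, and put $s_j=\sigma(x,|I_j|)$. Then
$$m_{j+1}-m_j\ge cs_j.$$

We bound $m_{j+k}-m_j$ from above using (3) with $n=n(x,|I_j|)$. By the hypothesis on $\omega$, the first term contributes $s_j\,o(k)$, uniformly in $j$. The derivative of the $i$th summand varies on $I_j$ by at most $C\sigma_i(x)\lambda^u_i(x)/\lambda^u_n(x)$. By (5), these variations sum to $O(s_j)$. Hence
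$$s_j+\dots+s_{j+k-1}\le s_j\,o(k)\qquad\text{uniformly in }j.$$
For a fixed large $k$, each $s_j$ is therefore followed within $k$ steps by a term at most $s_j/2$. This exponential decay contradicts (5). ∎

## 4. Two martingale arguments

Let $\mu$ be an ergodic $u$-Gibbs measure. Such measures exist, their supports are $u$-saturated, and their unstable conditionals are proportional to affine length [BDV, Chapter 11].

Choose a finite union $\Sigma$ of compact discs transverse to $E^u$ that meets every unstable arc of length $1$. The set of $x$ for which $W^u_1(x)$ meets $f^n\Sigma$ has exponentially small measure. By Borel–Cantelli, $\bigcup_{n\ge0}f^n\Sigma$ cuts almost every leaf into a locally finite family of intervals. Call this partition $\xi_0$.

The partitions $\xi_n=f^{-n}\xi_0$ are successively finer, and their mesh tends to zero. The slopes of a function over their atoms, in a fixed affine parameter, form a martingale for affine length. Put
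$$\ell_n(x)=1+|\log\operatorname{length}\xi_n(x)|.$$

Let $A$ be a $\xi_0$-measurable set of positive measure on which $\ell_0$ is bounded. Its successive return times $\tau_j$ are stopping times. On $A$ we have
$$\max_{n\le\tau_j}\ell_n\le C_A\tau_j,\qquad \int_A\tau_j\,d\mu=j,\tag{7}$$
the second by Kac's formula. Thus optional stopping at $\tau_j$ is valid for any martingale or submartingale bounded in absolute value by $C\ell_n$.

**Lemma 4.** *Let $\rho\ge0$ be $\xi_1$-measurable, with $\int\rho\,d\mu=1$ and $\rho$ not almost everywhere $1$. Put $\rho_n=\prod_{j<n}\rho\circ f^j$. On almost every leaf, every continuous function on a compact arc whose slopes $D_n$ over the atoms of $\xi_n$ satisfy*
$$|D_n|\le C\ell_n\min(1,\sqrt{\rho_n})$$
*is constant.*

*Proof.* Jensen's inequality gives $\int\log\rho\,d\mu<0$, possibly $-\infty$. By the ergodic theorem there is $\varepsilon>0$ such that the sets
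$$A_L=\{x:\ell_0(x)\le L,\ \ \rho_n(f^{-n}x)\le Le^{-\varepsilon n}\text{ for all }n\ge1\}$$
exhaust a set of full measure. They are $\xi_0$-measurable. By (7), on almost every leaf each atom of $\xi_0$ lies in some $A_L$, and the return times $\tau_j$ to $A_L$ are integrable on that atom.

Take an atom of $\xi_k$ inside the arc. For $j\ge k$, optional stopping shows that $D_k$ is the average of $D_{\tau_j}$ over this atom. But $|D_{\tau_j}|\le C'\tau_je^{-\varepsilon\tau_j/2}$, which tends to zero uniformly because $\tau_j\ge j$. So every such $D_k$ vanishes, and the function is constant. ∎

**Proposition 5.** *Suppose $E$ is log-Lipschitz and $\Lambda=\operatorname{supp}\mu\subset P^s$. Then $E$ is $C^1$ along $W^u$ on $\Lambda$, and $\{h=0\}\cap\Lambda$ is $u$-saturated.*

*Proof.* Fix $y\in\Lambda$. Consider 1-jets at $y$ of functions $F$ on $W^u(y)$ with $F(y)=T(y)$. Compute the Frobenius obstruction using $E$ along $W^s(y)$ and $\ker(\beta-F\gamma)$ along $W^u(y)$. Since $\gamma(X^s)\neq0$, the result is a nonconstant affine function of $X^uF(y)$. So exactly one jet makes it vanish. This jet depends continuously on $y$. By naturality, the family of these jets is invariant under $F\mapsto\mathcal LF+b$.

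Let $v_x(t)$ be the value of $F_x'(t)$ given by the distinguished jet at $\Phi_x(t)$, and put
$$H_x(t)=T_x(t)-T_x(0)-\int_0^tv_x.$$
The terms involving $b$ cancel, so
$$H_{fx}(\lambda^u_1(x)t)=a(x)H_x(t).$$
Viewed as a function on the leaf, $H_x$ is independent of $x$ up to a positive factor and an additive constant. We shall show that it is linear.

Let $p(x)$ be the initial point of $\xi_0(x)$, and let $D_n(x)$ be the slope of $H_{p(x)}$ over $\xi_n(x)$. This is a martingale with $|D_n|\le C\ell_n$. Self-similarity gives
$$D_{n+k}=\theta_n\cdot D_k\circ f^n\qquad(k\ge0),\tag{8}$$
where $\theta_n>0$ is $\xi_n$-measurable.

We first show that $g=\mathbb E(|D_1|\mid\xi_0)-|D_0|\ge0$ vanishes almost everywhere. Otherwise, choose a $\xi_0$-measurable set $A$ of positive measure on which $\ell_0$ is bounded and $g\ge\varepsilon(1+|D_0|)$. Put $u_j=\int_A|D_{\tau_j}|\,d\mu$. Optional stopping and (8) give $u_1>0$ and
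$$u_{j+1}\ge\int_A|D_{\tau_j+1}|\,d\mu\ge(1+\varepsilon)u_j.$$
But (7) gives $u_j=O(j)$, a contradiction.

It follows that $\{D_0=0\}$ is forward invariant modulo null sets. If it has full measure, all $D_n$ vanish. Otherwise it is null. Then $\rho=|D_1/D_0|$ has mean $1$, and $|D_n|=|D_0|\rho_n$. Lemma 4 forces $\rho=1$ almost everywhere, and the martingale property gives $D_1=D_0$.

In either case $D_n=D_0$ for all $n$, so $H$ is affine on almost every atom of $\xi_0$. By recurrence, the arcs $f^n\xi_0(f^{-n}x)$ exhaust $W^u(x)$ for almost every $x$. Thus $H_x$ is linear for almost every $x$, and by continuity for all $x\in\Lambda$.

Hence $T_x'=v_x+H_x(1)$ is continuous. Finally, $h(x)=0$ exactly when $H_x\equiv0$, and this condition depends only on the leaf. ∎

## 5. Proof of Theorem C

The main step is a version of Journé's lemma for two foliations spanning a contact structure.

**Proposition 6.** *Suppose $E$ is $C^1$ along both strong foliations and $h$ vanishes nowhere. Then every function $F$ that is both $s$-smooth and $u$-smooth is $C^\infty$. Moreover, $E$ is a $C^\infty$ contact structure.*

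*Proof.* By (1) and (2), $\sigma_n\asymp1$. So $E$ is $s$-smooth and $u$-smooth by Lemma 2(b), and it suffices to prove the first assertion.

*Coordinates.* At each $x$, choose uniformly smooth coordinates $(p,q,z)$ centered at $x$, with $X^s(x)=\partial_p$ and $X^u(x)=\partial_q$. Put
$$B_r=\{|p|,|q|\le r,\ |z|\le r^2\},\qquad \delta_r(p,q,z)=(rp,rq,r^2z).$$
Write $E=\ker(dz-A_1\,dp-A_2\,dq)$.

A point of $B_r$ lies within $o(r)$ of $\phi^u_q\phi^s_px$, and $E$ is Lipschitz by Lemma 1. So on $B_r$ the functions $A_1,A_2$ are linear in $(p,q)$ up to $o(r)$. Since $h$ is bounded away from zero, we can subtract a quadratic form from $z$ and rescale $z$ to obtain $A_1=o(r)$ and $A_2=p+o(r)$. Thus, as $r\to0$,
$$r\delta_r^*X^s\to X=\partial_p,\qquad r\delta_r^*X^u\to Y=\partial_q+p\,\partial_z,\tag{9}$$
uniformly on compact sets and uniformly in $x$.

Fix $k\geq 1$ and put $\kappa=k+\frac12$. Let $\mathcal Q$ be the space of polynomials of weighted degree at most $k$, where $p,q,z$ have weights $1,1,2$. We claim that, for a fixed small $r_0$,
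$$\operatorname{dist}_{B_r}(F,\mathcal Q)\le Cr^\kappa\qquad\text{for all }x\text{ and all }r\le r_0.\tag{10}$$

*Rescaling.* Suppose not. Choose $(x_i,r_i)$ realizing at least half the supremum of $r^{-\kappa}\operatorname{dist}_{B_r}(F,\mathcal Q)$ over $x\in M$ and $r\in[1/i,r_0]$. Let $\Theta_i$ be the value at $(x_i,r_i)$. Then $\Theta_i\to\infty$ and $r_i\to0$. Let $G_i\in\mathcal Q$ be a best approximation on $B_{r_i}$.

For $r\ge r_i$, best approximations at scales $r$ and $2r$ differ on $B_r$ by $O(\Theta_ir^\kappa)$. So their coefficients of weight $j$ differ by $O(\Theta_ir^{\kappa-j})$. Summing over dyadic scales shows that the coefficients of $G_i$ are $O(\Theta_i)$, and that
$$v_i=\frac{(F-G_i)\circ\delta_{r_i}}{\Theta_ir_i^\kappa}$$
satisfies $|v_i|\le CR^\kappa$ on $B_R$ for $1\le R\le r_0/r_i$. Also $\operatorname{dist}_{B_1}(v_i,\mathcal Q)=1$.

Along either rescaled vector field in (9), the $(k+1)$st derivative of $v_i$ is $O(r_i^{1/2})$. By one-variable interpolation, the first derivatives along these fields are locally uniformly bounded.

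*Compactness.* From a point $w$, follow $X$ for time $t_1$, then $Y$ for time $t_2$, then a commutator square of signed area $t_3$. The endpoint is a homeomorphic function of $(t_1,t_2,t_3)$. The corresponding endpoint maps for the rescaled fields converge to it locally uniformly.

By degree theory, for each $\varepsilon>0$ there is a neighborhood of $w$ whose points are reached, for all large $i$, by rescaled $su$-paths of length at most $\varepsilon$. So the $v_i$ are equicontinuous. A subsequence converges locally uniformly to a function $v$ with
$$X^{k+1}v=Y^{k+1}v=0,\qquad \sup_{B_R}|v|\le CR^\kappa\ \ (R\ge1),\qquad \operatorname{dist}_{B_1}(v,\mathcal Q)=1.$$

*The limit is a polynomial.* The equation $X^{k+1}v=0$ gives $v=\sum_{j\le k}p^jc_j(q,z)$. By $Y^{k+1}v=0$, the highest nonzero $c_j$ is annihilated by $\partial_z^{k+1}$ and the lowest by $\partial_q^{k+1}$, in the sense of distributions. These two operators commute with $X$ and $Y$. Repeating the argument gives $\partial_z^Nv=\partial_q^Nv=0$ for $N=(k+1)^2$.

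So $v$ is a polynomial. Its growth forces $v\in\mathcal Q$, a contradiction. This proves (10).

The same dyadic summation shows that the approximating polynomials in (10) have bounded coefficients. Since $B_r$ contains a Riemannian ball of radius $cr^2$, Campanato's characterization of Hölder spaces by polynomial approximation [Ca] gives $F\in C^{\kappa/2}$. As $k$ is arbitrary, $F$ is smooth. ∎

**Proof of Theorem C.** Case (c) follows directly from Proposition 6.

In case (a), Lemma 3 and minimality give $P^s=M$, after replacing $f$ by $f^{-1}$ if necessary. Every $u$-Gibbs measure has full support, so Proposition 5 applies on $M$. The set $\{h=0\}$ is compact, invariant and $u$-saturated. By (F) it is not $M$, so it is empty. Apply Proposition 6.

In case (b), $h\not\equiv0$ by (F). Suppose $x$ is forward recurrent and $h(x)\ne0$. Apply (1) to $x$ and $\phi^s_tx$ along a sequence $f^{n_i}x\to x$. Bounded distortion gives
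$$|h(\phi^s_tx)|\ge c(t)|h(x)|,$$
with $c(t)>0$ independent of $x$. Recurrent points are dense, so this holds for every $x$. The same is true for $\phi^u$. By accessibility $h$ vanishes nowhere, and Proposition 6 applies. ∎

## 6. Proof of Theorem B

Condition 3 clearly implies condition 2.

Assume condition 2, so that $\sigma_n\asymp1$. Apply (3) with $n=n(x,|t|)=O(\log(1/|t|))$. Each of the $n+1$ terms varies by $O(|t|)$ between $0$ and $t$. So $E$ is log-Lipschitz along $W^u$, and likewise along $W^s$. Lemma 1 gives condition 1. This implication does not use non-integrability.

Now assume condition 1. Let $m$ be the invariant volume. By (S3) there is an open accessibility class $U$. It is periodic, so after taking an iterate it is invariant. The normalized restriction $\mu$ of $m$ to $U$ is ergodic, and is a $u$-Gibbs measure for both $f$ and $f^{-1}$.

### Step 1. Slow center growth and minimality

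Let $V^\pm$ be the set of points having a neighborhood on which $\lambda^c_{\pm n}\le C\sqrt n$ for some $C$ and all $n\ge1$. These sets are open and invariant. By bounded distortion, $V^+$ is $s$-saturated and $V^-$ is $u$-saturated.

**The set $V^+\cap V^-$ meets $U$.** If neither $P^s$ nor $P^u$ contains $U$, this follows from Lemma 2(a), equation (2) and ergodicity.

Otherwise, say $U\subset P^s$. By Proposition 5, $h$ is defined and continuous on $\overline U$. By (F), $h(x)\ne0$ for some $x\in U$. Equation (1) reads $|h\circ f^n|\asymp|h|(\lambda^c_n)^2$. So $\lambda^c_n$ is bounded near $x$, uniformly in $n\in\mathbb Z$.

**Claim.** *If $\Lambda$ is compact, invariant and $u$-saturated, and $x\in\Lambda\cap V^+$, then $W^s(x)\subset\Lambda$.*

Suppose instead that $y=\phi^s_{t_0}x$ satisfies $d(y,\Lambda)>3\varepsilon>0$. Take a short unstable arc $I\ni x$ inside a center-unstable disc. This disc contains a strip $S_n$ of area at least $c'/\sqrt n$ whose points are joined to $I$ by center arcs of length at most $c/\sqrt n$. If $c$ is small, $f^jS_n$ lies within $\varepsilon$ of $\Lambda$ for $0\le j\le n$.

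Put $\Omega_n=\bigcup_{|t-t_0|\le r}\phi^s_tS_n$, with $r$ small and fixed. By (S1), $m(\Omega_n)\ge c''/\sqrt n$. For large $n$, the set $\Omega_n$ is more than $2\varepsilon$ from $\Lambda$. However, $f^j\Omega_n$ is within $2\varepsilon$ of $\Lambda$ for $j_0\le j\le n$, where $j_0$ is independent of $n$.

So the sets $f^{ij_0}\Omega_n$, for $0\le i\le n/j_0$, are disjoint. Their total volume tends to infinity, which proves the claim.

Apply the claim to $\Lambda=M\setminus V^-$. It shows that $V^+\cap V^-$ is $s$-saturated. By symmetry this set is also $u$-saturated, so it contains $U$. Thus, for every compact $K\subset U$,
$$\lambda^c_n\le C_K\sqrt{|n|}\quad\text{on }K,\qquad n\ne0.\tag{11}$$

The claim now shows that a compact invariant $u$-saturated set meeting $U$ contains $U$. The same holds for $s$-saturated sets. In particular,
$$\bigcup_{j\in\mathbb Z}f^jW^s(x)\ \text{ and }\ \bigcup_{j\in\mathbb Z}f^jW^u(x)\ \text{ are dense in $U$, for every }x\in U.\tag{12}$$

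### Step 2. Short center arcs stay short

First we show that, for $n\ge1$, the set $\operatorname{Fix}(f^n)\cap U$ is a $C^1$ one-manifold without boundary, tangent to $E^c$.

Let $p$ belong to this set. By (11), $\lambda^c_n(p)=1$. A local $C^1$ center manifold $W$ of $f^n$ at $p$ contains all nearby fixed points. Suppose that a point $z\in W$ close to $p$ is not fixed. For one of the maps $G=f^{\pm n}$, the arcs $G^j[z,Gz]$, $j\ge0$, have disjoint interiors in $[z,p]$. Since $W$ is transverse to $E$, applying (11) to $G^{-j}$ shows that their lengths are at least $c/\sqrt j$. This is impossible. So $f^n$ is the identity on $W$ near $p$, as required.

**Claim.** *For each compact $K\subset U$ and $\varepsilon>0$, there is $\delta>0$ such that*
$$|J|\le\delta,\quad J\cap K\ne\emptyset\quad\Longrightarrow\quad |f^nJ|\le\varepsilon\ \text{ for all }n\in\mathbb Z\tag{13}$$
*for every center arc $J$.*

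Suppose not. After reversing time if necessary, there are center arcs $J_i\subset U$ shrinking to a point $x\in U$, and times $n_i\to+\infty$, with $|f^{n_i}J_i|=\varepsilon$. We may assume that $\varepsilon$ is small and that the midpoints of $f^{n_i}J_i$ converge to a point $z$. Then $z\in U$, since otherwise the leaf of $\Gamma$ through $z$ would cross these arcs.

Let $S_i=W^u_\varepsilon(f^{n_i}J_i)$, a closed center-unstable disc. The discs $f^{-n_i}S_i$ shrink to $x$. On a fixed small ball $B\subset U$ about $z$, the local stable projections $\pi_i:B\to S_i$ are defined for large $i$.

By (12), after replacing $x$ by an iterate and shifting the $n_i$, there is $t$ such that $\phi^s_tx$ is as close to $z$ as we wish. The maps
$$g_i=\pi_i\circ\phi^s_t\circ f^{-n_i}:S_i\to S_i$$
are continuous. Their images lie well inside $B$ and have diameters tending to zero.

By Brouwer's theorem, $g_i$ has a fixed point $q_i$. Then $f^{n_i}$ preserves and contracts $W^s(q_i)$, and it moves $q_i$ a stable distance tending to zero. So it has a fixed point $p_i$ with $\pi_ip_i=q_i$. By the first part of this step, $p_i$ lies on a center arc $C_i\subset B$ of fixed points of $f^{n_i}$, whose length is independent of $i$.

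For $p\in C_i$, the points $\pi_ip$ and $g_i(\pi_ip)$ both lie on $W^s(p)$. Their signed stable distance is continuous in $p$ and vanishes at $p_i$. It cannot take small nonzero values, because both points lie in the transversal $S_i$. So it vanishes identically, and $\pi_iC_i\subset g_i(S_i)$. But transversality bounds $\operatorname{diam}\pi_iC_i$ from below. This contradiction proves (13).

### Step 3. A continuous center flow

The bundle $E^c$ is uniquely integrable on $U$. Indeed, let $J,J'$ be short center arcs centered at one point, with $J'$ much shorter. A point of $J'$ is joined to $W^s_{\rm loc}(J)$ by a short unstable arc. By (13), the endpoints of that arc stay close in forward time, so they coincide. By symmetry,
$$J'\subset W^s_{\rm loc}(J)\cap W^u_{\rm loc}(J)=J.$$
By (S2), each $su$-path in $U$ therefore induces a $C^1$ holonomy germ between center leaves, depending continuously on the path.

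**Claim.** *The holonomy of a closed $su$-path has derivative $1$ at its base point.*

Choose a compact $K\subset U$ containing a neighborhood of the path, with $\mu(K)>3/4$. Fix a small $c>0$. For $x\in K$, let $J(x)$ be the longest positive center arc starting at $x$ all of whose iterates have length at most $c$.

The function $s(x)=|J(x)|$ is upper semicontinuous, and $0<\delta\le s\le c$ by (13). Also $f^nJ(x)=J(f^nx)$ whenever $x,f^nx\in K$. Choose a compact $L\subset K$ with $\mu(L)>1/2$ on which $s$ is continuous. Call a point *typical* if its forward and backward frequencies of visits to $L$ both exceed $1/2$.

Suppose $x,y\in K$ are typical and joined by a stable arc of bounded length. Let $J'$ be the holonomy image of $J(x)$ at $y$. There are arbitrarily large $n$ with $f^nx,f^ny\in L$. Along these times, both $|f^nJ'|$ and $|f^nJ(y)|$ equal $s(f^nx)+o(1)$. The arc between the terminal points of $J'$ and $J(y)$ thus has arbitrarily short iterates in a compact subset of $U$. By (13), $J'=J(y)$. The same holds for unstable holonomy.

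Let $x_0$ be the base point of the closed path. Let $G$ be the composition of the maps $\phi^s_t,\phi^u_t$ that follows its legs, so $Gx_0=x_0$. For $x$ near $x_0$, let $g_x$ be the holonomy from $x$ to $Gx$, written in center arclength. By (S1), for almost every such $x$ all vertices of the path are typical. Hence
$$s(Gx)=g_x(s(x)).$$

If $g_{x_0}'(0)\ne1$, reverse the path if necessary so that $g_{x_0}'(0)<1$. With $c$ chosen small enough, $g_{x_0}^j(c)<\delta$ for some $j$. Then $s(G^jx)<\delta$ for almost every $x$ sufficiently close to $x_0$. This contradiction proves the claim.

Transporting one nonzero center vector by holonomy derivatives now gives a well-defined nonvanishing vector field $Z$ on $U$.

This field is continuous. Let $K_N$ be the set reached from the base point by paths with at most $N$ legs, each of length at most $N$. The space of such paths is compact, so $Z$ is continuous on $K_N$. By Baire's theorem some $K_N$ has interior. Moving that interior by the strong flows shows that
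$$U=\bigcup_N\operatorname{int}K_N.\tag{14}$$

The field $f_*Z$ is also holonomy invariant, so it is a positive constant multiple of $Z$. Recurrence and (11) force the constant to be $1$.

Thus $Z$ generates a continuous local flow $\psi_t$ on $U$ that commutes with $f$. Since holonomies preserve $Z$, this flow maps stable arcs to stable arcs and unstable arcs to unstable arcs.

The forward existence time $t_+$ is lower semicontinuous and $f$-invariant. So it attains its supremum at every point whose $f$-orbit is dense in $U$. That supremum is infinite, because $t_+(\psi_{-t}x)=t_+(x)+t$. The same holds in backward time. In particular, $\psi_t$ is defined for all $t$ on the whole stable and unstable leaves of almost every point.

### Step 4. The flow is affine on strong leaves

Near a point of $U$, the local orbit space of $\psi$ is a disc, on which the strong foliations project to a grid. The boundary of a grid rectangle $\Pi$ lifts to an $su$-path whose endpoints differ by $\psi_{\Delta(\Pi)}$, for some small number $\Delta(\Pi)$. Since $\psi$ preserves both strong foliations, $\Delta(\Pi)$ is independent of the lift. It is continuous in $\Pi$ and additive under subdivision.

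Some point of $U$ has rectangles with $\Delta\ne0$ in every neighborhood. Otherwise $U$ would be foliated by $su$-saturated surfaces, and an accessibility class would meet a center arc in a countable set. We work in a small neighborhood of such a point.

**Claim.** *If an unstable side of $\Pi$ has a lift of length $\ell$ in this neighborhood, then*
$$|\Delta(\Pi)|\le C\ell\log(1/\ell).\tag{15}$$

Lift an adjacent stable side from an endpoint of the given lift. From each point of that stable side, lift the unstable cross-section of $\Pi$. For any two of these unstable arcs, the initial points are joined by a short stable arc. The terminal points are joined by a short stable arc followed by a short center arc.

By (13), corresponding endpoints stay as close as we wish in forward time, provided the neighborhood is small. So when one of the two unstable arcs first reaches a fixed small length, the other has comparable length. By bounded distortion, all the cross-sections have length $\asymp\ell$.

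We can therefore cut $\Pi$ into $O(1/\ell)$ rectangles whose lifted boundaries have length $O(\ell)$. Along each lifted boundary, integrate a constant unit 1-form in a chart whose kernel is $E$ at the initial point. The integral is $O(\ell\,\omega(C\ell))$. Its absolute value is comparable to the length of the center arc that closes the path. Summing gives (15).

Fix a rectangle with $\Delta\ne0$, and let $\psi=\psi_\tau$ with $|\tau|$ small. Using the partitions of §4 and ratios of affine lengths, define
$$\rho(x)=\frac{|\psi\xi_1(x)|\,/\,|\psi\xi_0(x)|}{|\xi_1(x)|\,/\,|\xi_0(x)|}.$$
This function is $\xi_1$-measurable and has mean $1$. Since $\psi$ commutes with $f$,
$$\operatorname{length}\psi\xi_n(x)\asymp\rho_n(x)\operatorname{length}\xi_n(x),$$
with constants depending only on $\xi_0(x)$.

Suppose $\rho$ is not almost everywhere $1$. Move the rectangle slightly so that an unstable side has a lift $I$ in a leaf to which Lemma 4 applies. For $y\in I$, let $F(y)$ be the value of $\Delta$ on the part of the rectangle up to $y$. Then $F$ is continuous and nonconstant.

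Apply (15) to the lifts in $I$, and again to the lifts in $\psi I$. The slopes of $F$ satisfy
$$|D_n|\le C\ell_n\qquad\text{and}\qquad |D_n|\le C\rho_n(\ell_n+|\log\rho_n|).$$
Together these give $|D_n|\le C'\ell_n\min(1,\sqrt{\rho_n})$, contradicting Lemma 4.

So $\rho=1$ almost everywhere. As in Proposition 5, $\psi$ is affine on almost every unstable leaf. By continuity it is affine on every unstable arc in its domain. The same argument for $f^{-1}$ treats stable arcs.

### Step 5. Accessibility and smoothness

For small $\tau$, the map $\psi_\tau$ is locally uniformly Lipschitz along strong leaves, by Step 4. Along center arcs it has derivative $|Z\circ\psi_\tau|/|Z|$. By Lemma 1(b), $\psi_\tau$ and its inverse are locally Lipschitz. So $(\psi_\tau)_*\mu$ is an absolutely continuous $f$-invariant probability on $U$. By ergodicity it equals $\mu$.

Suppose $U\ne M$. The center curve through any point of $U$ sufficiently close to $\partial U\subset\Gamma$ reaches $\Gamma$ after a short distance in one direction. For almost every such point, the $\psi$-orbit therefore converges to $\partial U$ in one time direction. This contradicts Poincaré recurrence.

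Hence $U=M$, so $f$ is accessible. By (12), both strong foliations are $f$-minimal. Since $Z$ is now continuous and nonvanishing on a compact manifold, condition 2 holds.

It remains to show that the flow is smooth, for which we follow [AVW]. By Step 3, the local center-stable and center-unstable discs fit together into invariant foliations. By condition 2, $f$ is $r$-bunched for every $r$. So the center, center-stable and center-unstable leaves, and the strong holonomies between center leaves, are uniformly $C^\infty$ [HPS, PSW].

Near $x$ on its center leaf, $\psi_\tau$ equals the holonomy of any $su$-path from $x$ to $\psi_\tau x$, because both maps preserve $Z$. By (14), these paths can be chosen with uniformly bounded length and number of legs. So $\psi_\tau$ is uniformly smooth along center leaves. By Step 4 it is uniformly smooth along strong leaves.

Journé's lemma [J] states that a map uniformly smooth along two transverse foliations with uniformly smooth leaves is smooth. Apply it first inside center-stable leaves and then on $M$. Each $\psi_\tau$ is then $C^\infty$. A continuous flow of smooth diffeomorphisms is smooth [MZ, Chapter V]. This proves condition 3. ∎

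## 7. Proof of Theorem A

If $E$ is not integrable, both strong foliations are $f$-minimal by Theorem B. By Theorem C(a), $E$ is a $C^\infty$ contact structure.

If $E$ is integrable, its leaves are uniformly smooth [KS, Lemma 4.1]; see also [LXZ, §2.3]. So $E$ is uniformly Lipschitz along strong leaves, and it is Lipschitz by Lemma 1.

In both cases $E$ is Lipschitz, and the theorem of [LXZ] gives the remaining conclusions.

For sharpness, consider the volume-preserving partially hyperbolic map of $\mathbb T^2\times\mathbb T$ given by
$$f(x,z)=(Ax,\ z+\varphi(x)),\qquad A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \varphi(x)=\cos2\pi x_1.$$
It satisfies condition 2 of Theorem B, so $E$ is log-Lipschitz.

Suppose $E$ were smooth. Since $f$ commutes with vertical translations, $E=\ker(dz+\eta)$ for a smooth 1-form $\eta$ on $\mathbb T^2$. Invariance gives $\eta-A^*\eta=d\varphi$. The form $d\eta$ is exact and $A$-invariant, so it vanishes by ergodicity of $A$. The cohomology class of $\eta$ is then $A$-invariant, so it vanishes too.

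Thus $\varphi$ is cohomologous to a constant. But its average is $1$ at the fixed point $0$, and is $\cos(2\pi/5)$ on the periodic orbit $\{(1/5,2/5),(4/5,3/5)\}$. So $E$ is not smooth. ∎
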